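# A Serre–Stark theorem in positive characteristic and the norm of $U_{p^2}$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\theta=\sum_{n\in\mathbb Z}q^{n^2}$, let $X=X_1(4N)$ over $\mathbb Z[1/2N]$, let $C$ be its divisor of cusps, and put $\Sigma=\frac14\operatorname{div}(\theta^4)$. For odd $k$ and a $\mathbb Z[1/2N]$-algebra $R$, Ramsey's space of forms of weight $k/2$ [R1] and its cuspidal subspace are
$$M_{k/2}(4N,R)=H^0\big(X_R,\mathcal O(\lfloor k\Sigma\rfloor)\big),\qquad S_{k/2}(4N,R)=H^0\big(X_R,\mathcal O(\lceil k\Sigma\rceil-C)\big).$$
A section $F$ represents the form $F\theta^k$.

Let $p\ge5$ with $p\nmid N$, and let $K\subset\mathbb C_p$ be a complete field. The sections over the region $|E_{p-1}|\ge r$ form the Banach space $M_{k/2}(4N,K,r)$. Its norm is the supremum of $|F|$ outside the cuspidal residue discs [R2, §2.3].

### Previous results

Ramsey [R1] proved the following.

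1. The operator $T_{\ell^2}$, for $\ell\nmid 2N$, acts on $M_{k/2}(4N,R)$ by Shimura's formula when $\ell$ is invertible in $R$.
2. For $p^{-1/p(p+1)}<r<1$, the operator $U_{p^2}$ is completely continuous on $M_{k/2}(4N,K,r)$, with norm at most $p^2$.
3. The spaces $M_{k/2}(4N,R)$ commute with base change for $k\ge5$.

He left base change open in weights $1/2$ and $3/2$, where his degree argument first fails at levels $20$ and $68$. His sequel [R2] constructs $U_{p^2}$ in general $p$-adic weight. I know of no earlier determination of its norm.

Serre and Stark [SS] proved that $M_{1/2}(4N,\mathbb C)$ is spanned by unary theta series. By generic flatness this persists in characteristic $p$ outside an unspecified finite set of primes depending on $N$. The characterisations of theta series modulo $p$ in [ACR, Di] concern levels $4$ and $1$, and assume support on finitely many square classes. Wang's recent results on congruences in weights $1/2$ and $3/2$ [W] concern, for general forms, sufficiently large primes.

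### New results

For squarefree $D\mid N$, let $m_D$ be the largest integer with $Dm_D^2\mid N$, and put
$$\theta_{D,a}=\sum_{n\equiv a\ (m_D)}q^{Dn^2}.$$

**Theorem A.** Let $N\ge1$ and let $R$ be any $\mathbb Z[1/2N]$-algebra.

1. For every odd $k\ge1$, the map
$$M_{k/2}(4N,\mathbb Z[1/2N])\otimes R\to M_{k/2}(4N,R)$$
is an isomorphism. The same holds for $S_{k/2}$.
2. If $R$ is a $\mathbb Z[1/2N,\zeta_{4N}]$-algebra, then $M_{1/2}(4N,R)$ is free on the $\theta_{D,a}$ with $D\mid N$ squarefree and $0\le a\le m_D/2$.

The root of unity serves only to make the cusp $\infty$ rational. Theorem A answers Ramsey's question at every level and every prime not dividing the level. It contrasts with weight one, where forms modulo $p$ need not lift.

**Corollary.** Let $\ell\nmid2N$ be prime. For $k\ge3$, the operator $T_{\ell^2}$ acts on $M_{k/2}(4N,R)$ whether or not $\ell$ is invertible in $R$. For $k=1$ the same holds for $\ell T_{\ell^2}$.

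We also replace Ramsey's bound $p^2$ by the exact value, on a larger range of radii.

**Theorem B.** Let $p\ge5$, $p\nmid N$, and let $k\geq1$ be odd. Let $r\in p^{\mathbb Q}$ satisfy $p^{-1/2}\le r\le1$. Then $U_{p^2}$ acts on $M_{k/2}(4N,K,r)$, completely continuously if $r<1$, and
$$\|U_{p^2}\|=\begin{cases}1,&k\ne3,\\ 1/r,&k=3.\end{cases}$$

The case $k=1$ uses Theorem A over a non-reduced ring.

### Method

Serre and Stark use the boundedness of $\ell$-adic denominators, which has no meaning in characteristic $p$. We instead lift a form modulo $p$ to a weakly holomorphic form whose principal parts are divisible by $p$. The divisors of the associated Borcherds products are then divisible by $p$ away from the cusps. This produces $p$-power torsion on a modular Jacobian, which we control by reduction modulo $\ell$.

The link between weight $1/2$ coefficients and divisor classes is inspired by Bruinier and Ono [BO]. Multiplicative Hecke operators were applied to Borcherds products by Guerzhoy [Gu]. Our passage to vector-valued forms is of the kind used by Li and Zemel [LZ]. Section 4 adapts a standard argument about Kirillov models.

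## 2. Forms of weight 1/2 modulo $p$

In §§2–5, fix a prime $p\nmid 2N$. Write $e(x)=e^{2\pi ix}$ and $\partial=q\,d/dq$, and let $a_f(m)$ be the coefficient of $q^m$ in $f$.

Let $A\subset\mathbb C$ be the localisation of $\mathbb Z[\mu_n:p\nmid n]$ at a prime above $p$. It is a discrete valuation ring with uniformiser $p$ and residue field $\mathbb F=\overline{\mathbb F}_p$. It contains $\sqrt t$ for all $t\in\mathbb Z_{(p)}^\times$.

Let $G$ be the metaplectic group of pairs $(\gamma,j)$, where $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in \mathrm{SL}_2(\mathbb Z_{(p)})$ and $j(\tau)^2=c\tau+d$. It acts by $g|(\gamma,j)=j^{-1}\cdot g\circ\gamma$. It is generated by
$$S=\left(\begin{pmatrix}0&-1\\1&0\end{pmatrix},\sqrt\tau\right),\qquad T^x=\left(\begin{pmatrix}1&x\\0&1\end{pmatrix},1\right)\quad(x\in\mathbb Z_{(p)}).$$
Every element of $G$ is an element of $\mathrm{Mp}_2(\mathbb Z)$ times an upper triangular one. Put $\epsilon=(1,-1)$. For $\gamma\in\Gamma_1(4)$ put $\gamma^*=(\gamma,(\frac cd)\sqrt{c\tau+d})$. This is the splitting that fixes $\theta$.

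Let $\mathcal A$ be the module of weakly holomorphic forms of weight $1/2$ with coefficients in $A$ that are invariant under some $\Gamma(M)^*$ with $4\mid M$ and $p\nmid M$. Each $\mathrm{Mp}_2(\mathbb Z)$-translate of $\theta$ has coefficients in $A$ and unit leading coefficient. The $q$-expansion principle for $g/\theta$ therefore shows that $\mathrm{Mp}_2(\mathbb Z)$ preserves $\mathcal A$. Upper triangular elements also preserve $\mathcal A$, so $G$ does.

Let $\mathcal M\subset\mathcal A/p\mathcal A$ consist of those $f$ such that $f|\gamma$ has no negative exponents for any $\gamma\in\mathrm{Mp}_2(\mathbb Z)$, equivalently for any $\gamma\in G$. This is an $\mathbb F[G]$-module whose elements are determined by their $q$-expansions.

Put $V=M_{1/2}(4N,\mathbb F)$. Since $Y_1(4N)$ is affine, every regular function on $Y_1(4N)_{\mathbb F}$ lifts to $Y_1(4N)_A$. Thus:

> **(2.1)** Every $f\in V$ is the reduction of some $g\in\mathcal A$ that is invariant under $\Gamma_1(4N)^*$ and whose principal parts at all cusps have coefficients in $pA$.

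In particular $V\subset\mathcal M$. The diamond operators are $\langle d\rangle g=\theta\cdot(g/\theta)\circ\gamma$, where $\gamma\in\Gamma_0(4N)$ has lower right entry $d$.

**Lemma 2.1.** If $f\in\mathcal M$ and $\partial f=0$, then $f=0$.

*Proof.* Suppose $f\ne0$. Then $f^2$ is a nonzero holomorphic Katz form of weight one and level prime to $p$. It is not divisible by the Hasse invariant, which has weight $p-1\ge2$. Katz [K2] proved that $\partial$ does not kill a form whose exact filtration is prime to $p$. This contradicts $\partial(f^2)=0$. ∎

For positive $t\in\mathbb Z_{(p)}^\times$ and a function $\phi:\mathbb Z\to A$ with period $m$ prime to $p$, put $\theta[t,\phi]=\sum_n\phi(n)q^{tn^2}$. This is a holomorphic form in $\mathcal A$ [Sh, §2]. Write $\phi(n)=\sum_{y\in m^{-1}\mathbb Z/\mathbb Z}\hat\phi(y)e(ny)$. Poisson summation gives
$$\theta[t,\phi]\,|\,S=(2it)^{-1/2}\sum_{y\in m^{-1}\mathbb Z}\hat\phi(y)\,q^{y^2/4t}.\tag{2.2}$$
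We use the same notation for $\mathbb F$-valued $\phi$. Let $\mathcal T\subset\mathcal M$ be the span of the reduced theta series. It is stable under $S$ and every $T^x$, hence under $G$.

## 3. A relation between coefficients

Let $\chi_D=(\frac{4D}{\cdot})$. This section proves the following.

**Proposition 3.1.** Let $f\in V$. Let $D,n\geq1$ with $D$ squarefree and $p\nmid Dn$. For every prime $\ell\nmid2NDp$,
$$a_f(D\ell^2n^2)=\chi_D(\ell)\,a_{\langle\ell\rangle f}(Dn^2).$$

### 3.1. From a congruence modulo $\ell$ to one modulo $p$

**Lemma 3.2.** Let $M'\ge5$, let $\ell\ne p$ be primes not dividing $M'$, and let $\zeta^{M'}=1$. Let $u$ be a modular function on $\Gamma_1(M')$ with expansion in $1+\ell q\,\mathbb Z[\zeta][[q]]$. Suppose that $p^s$ divides the order of $u$ at every point of the upper half-plane $\mathbb H$. Then $\partial u/u\in p^s\mathbb Z[\zeta][[q]]$.

*Proof.* Choose a number field $E\supset\mu_{M'}$ over which the cusps and all points of $\operatorname{div}u$ are rational. Let $\mathfrak q\nmid M'$ be a prime of $E$. The curve $X_1(M')$ has good reduction at $\mathfrak q$, and its cusps remain distinct there.

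Let $B_{\mathfrak q}$ be the local ring of the integral model at the reduction of $\infty$. It is regular, with completion $\widehat{\mathcal O}_{E,\mathfrak q}[[q]]$. By faithful flatness of completion, $u\in B_{\mathfrak q}^\times$.

First take $\mathfrak q\mid\ell$. Then $u$ reduces to $1$, so $\operatorname{div}u$ specialises to $0$. Write $\operatorname{div}u=p^sZ_0+Z_1$ with $Z_1$ cuspidal. The specialisation of $Z_1$ is divisible by $p^s$. As the cusps remain distinct, $Z_1$ is itself divisible by $p^s$.

Hence $\operatorname{div}u=p^sZ$, where $Z$ specialises to $0$. The class of $Z$ is a $p^s$-torsion point of the Jacobian with trivial reduction. Reduction is injective on torsion of order prime to $\ell$, so $Z$ is principal. Thus $u=w^{p^s}$ for a function $w$ over $E$ with $w(\infty)=1$.

Now take any $\mathfrak q\mid p$. Since $B_{\mathfrak q}$ is normal, $w\in B_{\mathfrak q}^\times$. So $\partial w/w$ has $\mathfrak q$-integral coefficients, and $\partial u/u=p^s\,\partial w/w$. ∎

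### 3.2. Borcherds products

Fix $D$ as in Proposition 3.1. Put $M=4ND$, $M'=DM^2$ and $\zeta=e(1/M)$. Let $L=\mathbb Z^3$ with the quadratic form
$$Q(x,y,w)=Dx^2+Myw,$$
of signature $(2,1)$. Let $L'$ be the dual lattice, and write $[n,s,b]$ for the class of $(n/2D,s/M,b/M)$ in $L'/L$.

Identify $(x,y,w)$ with $Y=\begin{pmatrix}-w/D&x\\x&My\end{pmatrix}$. Then $Q=-D\det Y$, and $\mathrm{SL}_2$ acts isometrically by $Y\mapsto\gamma Y\gamma^t$. We have
$$M\,\mathrm{Sym}_2(\mathbb Z)\subset L\subset L'\subset(DM)^{-1}\mathrm{Sym}_2(\mathbb Z).$$
Hence any $\gamma\in\mathrm{SL}_2(\mathbb Z)$ with $\gamma\equiv\operatorname{diag}(a,d)\pmod{M'}$ preserves $L$ and acts on $L'/L$ by
$$[n,s,b]\mapsto[n,d^2s,a^2b].\tag{3.1}$$
Direct calculation shows that $T$ preserves $L$ and acts trivially on $L'/L$. So all of $\Gamma_1(M')$ acts trivially.

Let $F$ be a weakly holomorphic form of weight $1/2$ for the Weil representation $\rho_L$, with the conventions of [B1]. Let $c_F(n,b)$ be the coefficient of $q^{n^2/4D}$ in $F_{[n,0,b]}$.

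Suppose that all coefficients of $F$ are integers. Apply [B1, Theorem 13.3] with the isotropic vectors $(0,0,1)\in L$ and $(0,1/M,0)\in L'$. The point $z\in\mathbb H$ then corresponds to $Y=\begin{pmatrix}z^2&z\\z&1\end{pmatrix}$. We obtain a meromorphic function $\Psi_F$ on $\mathbb H$, given for small $q=e(z)$ by
$$\Psi_F=q^{\varrho}\prod_{n\ge1}\prod_{b\bmod M}(1-\zeta^bq^n)^{c_F(n,b)}$$
for some exponent $\varrho$. It has the following properties.

* **(B1)** Some power $\Psi_F^h$, with $h\geq1$, is a meromorphic modular form of integral weight on $\Gamma_1(M')$. For the finiteness of the multiplier, see [B2] or [HM, Theorem A]. We allow $p\mid h$.
* **(B2)** The order of $\Psi_F$ at each point of $\mathbb H$ is an integral combination of coefficients of the principal part of $F$.
* **(B3)** If $\gamma\in\mathrm{SL}_2(\mathbb Z)$ preserves $L$, then $\Psi_F|\gamma$ is a constant multiple of $\Psi_{F^\gamma}$, where $(F^\gamma)_\mu=F_{\gamma\mu}$.

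Property (B3) holds because the logarithm of the Petersson norm of $\Psi_F$ is, up to constants, the regularised theta integral of $F$. The theta kernel is invariant under the simultaneous action of $\gamma$ on $z$ and on $L'/L$.

For arbitrary complex coefficients and $a$ prime to $M$, define
$$B_a(F)=\sum_{n,m\ge1}\ \sum_{b\bmod M}n\,\zeta^{abm}c_F(n,b)\,q^{nm}.$$
This is linear in $F$. Let $U_\ell\sum a_nq^n=\sum a_{\ell n}q^n$ and $V_\ell\sum a_nq^n=\sum a_nq^{\ell n}$.

**Lemma 3.3.** Suppose $F$ has coefficients in $A$ and its principal part has coefficients in $pA$. For every prime $\ell\nmid Mp$,
$$U_\ell B_1(F)+\ell V_\ell B_{\ell^2}(F)\equiv(\ell+1)B_\ell(F)\pmod{pA[[q]]}.\tag{3.2}$$

*Proof.* We first reduce to integer coefficients. Let $\Lambda$ be the group of forms with integer coefficients and pole order at most a fixed large integer. By McGraw [Mc], spaces of holomorphic forms for $\rho_L$ have bases with integer coefficients. Dividing by a power of $\Delta$, we see that $F\in\Lambda\otimes\mathbb C$.

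A basis of $\Lambda$ has linearly independent expansions modulo $p$, so in fact $F\in\Lambda\otimes A$. Let $\Lambda_0\subset\Lambda$ be the kernel of the map taking principal parts modulo $p$. Flatness of $A$ over $\mathbb Z$ gives $F\in\Lambda_0\otimes A$. By linearity we may assume $F\in\Lambda_0$.

Put
$$P_a=\prod_{n,b}(1-\zeta^{ab}q^n)^{c_F(n,b)},\qquad\text{so that}\qquad \partial P_a/P_a=-B_a(F).$$
With $h$ as in (B1), write $\Psi=\Psi_F^h=q^\alpha P_1^h$. Choose $\gamma_\ell\equiv\operatorname{diag}(\ell^{-1},\ell)\pmod{M'}$ in $\mathrm{SL}_2(\mathbb Z)$. By (3.1) and (B3), $\Psi|\gamma_\ell$ is a constant times $q^\beta P_{\ell^2}^h$ for some integer $\beta$.

Galois conjugation of $q$-expansions preserves meromorphic forms on $\Gamma_1(M')$, their weights, and the multiplicities of their noncuspidal zeros and poles. So $q^\alpha P_\ell^h$ and $q^\beta P_\ell^h$ are forms of the same weight as $\Psi$. By (B2), all four forms have orders divisible by $hp$ on $\mathbb H$.

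The product over the usual Hecke coset representatives,
$$(\Psi|\gamma_\ell)(\ell z)\prod_{j\bmod\ell}\Psi\Big(\frac{z+j}\ell\Big),$$
is a form on $\Gamma_1(M')$ of $\ell+1$ times that weight. Divide it by $(q^\alpha P_\ell^h)(q^\beta P_\ell^h)^\ell$. Up to a constant, the result is $u_0^h$, where
$$u_0=\frac{P_{\ell^2}(q^\ell)\prod_{j\bmod \ell}P_1\big(e(j/\ell)q^{1/\ell}\big)}{P_\ell(q)^{\ell+1}}.$$
Thus $u_0^h$ is a modular function whose orders on $\mathbb H$ are divisible by $hp$.

The product $\prod_j(1-\zeta^be(jn/\ell)q^{n/\ell})$ equals $1-\zeta^{b\ell}q^n$ if $\ell\nmid n$, and equals $(1-\zeta^bq^{n/\ell})^\ell$ if $\ell\mid n$. In both cases it is congruent to $1-\zeta^{b\ell}q^n$ modulo $\ell$. Also $P_{\ell^2}(q^\ell)\equiv P_\ell(q)^\ell\pmod\ell$. Therefore $u_0\in1+\ell q\,\mathbb Z[\zeta][[q]]$.

Apply Lemma 3.2 to $u_0^h$, with $p^s$ the exact power of $p$ dividing $hp$. It gives $h\,\partial u_0/u_0\in hpA[[q]]$. Hence $\partial u_0/u_0\in pA[[q]]$, which is (3.2). ∎

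### 3.3. Proof of Proposition 3.1

Lift $f$ to $g$ as in (2.1). Write $\rho_L=\rho_0\otimes\rho_1$, corresponding to the summands $Dx^2$ and $Myw$. Let $\mathfrak e_n$ and $\mathfrak e_{s,b}$ be their standard bases. Then
$$\rho_1(T)\mathfrak e_{s,b}=\zeta^{sb}\mathfrak e_{s,b},\qquad\rho_1(S)\mathfrak e_{s,b}=\frac1M\sum_{s',b'}\zeta^{-sb'-s'b}\mathfrak e_{s',b'}.$$
Put $\mathfrak v_{s,t}=\frac1M\sum_b\zeta^{-bt}\mathfrak e_{s,b}$. Then $\rho_1(T)\mathfrak v_{s,t}=\mathfrak v_{s,t-s}$ and $\rho_1(S)\mathfrak v_{s,t}=\mathfrak v_{-t,s}$. Hence $\rho_1(\gamma)^{-1}\mathfrak v_{0,1}=\mathfrak v_{c,d}$, where $(c,d)$ is the bottom row of $\gamma$.

A metaplectic lift $\tilde\gamma$ of $\gamma\in\Gamma_0(M)$ acts on $\mathfrak e_0$ by the multiplier of $\theta(D\tau)$. This is $\chi_D(d)$ times the multiplier of $\theta$ [Sh, §2]. So, for such $\gamma$,
$$(g|\tilde\gamma)\,\rho_0(\tilde\gamma)^{-1}\mathfrak e_0=\chi_D(d)\,(\langle d\rangle g)\,\mathfrak e_0.\tag{3.3}$$
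It follows that
$$F=\sum_{\gamma\in\Gamma_1(M)\backslash \mathrm{SL}_2(\mathbb Z)}(g|\tilde\gamma)\,\rho_L(\tilde\gamma)^{-1}(\mathfrak e_0\otimes\mathfrak v_{0,1})$$
is independent of all choices and is a form for $\rho_L$. The entries of $\rho_L$ lie in $A$, so $F$ satisfies the hypotheses of Lemma 3.3.

Only $\gamma\in\Gamma_0(M)$ contribute to the components $F_{[n,0,b]}$. By (3.3), these components vanish unless $2D\mid n$, and
$$F_{[0,0,b]}=\frac1M\sum_{d\in(\mathbb Z/M)^\times}\zeta^{-bd}\chi_D(d)\langle d\rangle g.$$
Thus $B_a(F)$ reduces to $2D\,b_a(q^{2D})$, where
$$b_a=\sum_{n\ge1}\ \sum_{m\geq1,\ (m,M)=1}n\,\chi_D(am)\,a_{\langle am\rangle f}(Dn^2)\,q^{nm}.$$
Since $\ell\nmid2D$, congruence (3.2) becomes
$$U_\ell b_1-b_\ell=\ell\,(b_\ell-V_\ell b_{\ell^2}).\tag{3.4}$$

The terms of $b_1$ with $\ell\mid m$ contribute exactly $b_\ell$ to $U_\ell b_1$. The terms of $b_\ell$ with $\ell\mid m$ sum to $V_\ell b_{\ell^2}$. Put
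$$\delta_f(n)=n\big(a_f(D\ell^2n^2)-\chi_D(\ell)a_{\langle\ell\rangle f}(Dn^2)\big).$$
After division by $\ell$, the coefficient of $q^t$ in (3.4) gives
$$\sum_{nm=t,\ (m,\ell M)=1}\chi_D(m)\,\delta_{\langle m\rangle f}(n)=0.$$
This holds for every $t\ge1$ and every $f\in V$. Induction on $t$, simultaneously for all $f$, gives $\delta_f(t)=0$. ∎

## 4. Every form is a sum of theta series

**Lemma 4.1.** There is a finite set $\mathcal D$ of squarefree integers prime to $p$ with the following property. If $f\in V$, $p\nmid m$ and $a_f(m)\ne0$, then $m=Dn^2$ for some $D\in\mathcal D$.

*Proof.* Let $\ell\equiv1\pmod{4Np}$ be prime. The operator $T_{\ell^2}$ acts on $V$ by Shimura's formula. (The computation in [R1, §6] needs only that $\langle\ell\rangle$ acts by a scalar.) For $m$ prime to $p\ell$, Proposition 3.1 gives
$$a_{T_{\ell^2}f}(m)=a_f(\ell^2m)+\ell^{-1}\Big(\frac m\ell\Big)a_f(m)=2\Big(\frac m\ell\Big)a_f(m).$$

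Take $m_1,\dots,m_t$ prime to $p$ such that the functionals $f\mapsto a_f(m_i)$ are nonzero. Suppose the $m_i$ lie in distinct square classes of $\mathbb Q(\zeta_{4Np})$. These functionals are simultaneous eigenvectors for the operators above with $\ell\nmid m_1\cdots m_t$. By Chebotarev's theorem their systems of eigenvalues are distinct, so $t\le\dim V$. Finally, only finitely many rational square classes become trivial in $\mathbb Q(\zeta_{4Np})$. ∎

Proposition 3.1 says nothing about primes dividing $2ND$. The next lemma handles them.

**Lemma 4.2.** Let $\lambda\ne p$ be prime. If $w\in\mathcal M/\mathcal T$ is fixed by $T^x$ for all $x\in\mathbb Z[1/\lambda]$, then $w=0$.

*Proof.* The element $w$ is fixed by $T$ and some $\Gamma(M)^*$ with $4\mid M$, hence by $\Gamma_1(M)^*$. Choose $d>0$ with $(\frac\lambda d)=-1$ that is congruent to $1$ modulo $4$ and modulo the prime-to-$\lambda$ part of $M^2$. For odd $\lambda$, take a nonresidue modulo $\lambda$. For $\lambda=2$, take $d\equiv5\pmod8$. Choose $a$ with $ad\equiv1\pmod{\lambda M^2}$.

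For $c\in\{M^2,\lambda M^2\}$, both $(a-1)/c$ and $(d-1)/c$ lie in $\mathbb Z[1/\lambda]$. So $w$ is fixed by
$$T^{(a-1)/c}\begin{pmatrix}1&0\\c&1\end{pmatrix}^{*}T^{(d-1)/c}=(\gamma_c,\sqrt{c\tau+d}),\qquad\gamma_c=\begin{pmatrix}a&(ad-1)/c\\c&d\end{pmatrix}.$$
These two elements are $\gamma_{M^2}^*$ and $\epsilon\gamma_{\lambda M^2}^*$. Since $\gamma_{M^2}\gamma_{\lambda M^2}^{-1}\in\Gamma_1(M)$, it follows that $\epsilon$ fixes $w$. But $\epsilon$ acts as $-1$. ∎

**Proposition 4.3.** $V\subset\mathcal T$.

*Proof.* Let $f\in V$. Let $\mathcal P$ be the set of primes dividing $2N\prod_{D\in\mathcal D}D$. Choose any $x_\lambda\in\mathbb Z[1/\lambda]$ for each $\lambda\in\mathcal P$, and put
$$f'=f\,\Big|\prod_{\lambda\in\mathcal P}(1-T^{x_\lambda})=\sum_m\omega(m)a_f(m)q^m,\qquad\omega(m)=\prod_{\lambda\in\mathcal P}\big(1-e(mx_\lambda)\big).$$
The function $\omega$ is periodic. It vanishes whenever $m$ is divisible by a sufficiently high power of some $\lambda\in\mathcal P$.

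Write each integer $n\ne0$ as $n_0n_1$, where $n_0>0$ has all its prime factors in $\mathcal P$ and $n_1$ has none there. For $D\in\mathcal D$, put $\phi_D(0)=0$ and
$$\phi_D(n)=\tfrac12\,\omega(Dn^2)\,\chi_D(n_1)\,a_{\langle n_1\rangle f}(Dn_0^2).$$
Only finitely many $n_0$ give nonzero values. So $\phi_D$ is even and periodic, with period prime to $p$.

By Proposition 3.1 and Lemma 4.1, the element $f'-\sum_D\theta[D,\phi_D]$ of $\mathcal M$ involves only exponents divisible by $p$. It vanishes by Lemma 2.1. Hence $f'\in\mathcal T$.

Thus $\prod_\lambda(1-T^{x_\lambda})$ kills the image of $f$ in $\mathcal M/\mathcal T$, for every choice of the $x_\lambda$. Letting one $x_\lambda$ vary, Lemma 4.2 removes that factor. Removing the factors one at a time gives $f\in\mathcal T$. ∎

## 5. Proof of Theorem A

### 5.1. The level

Let $f\in V$. By Proposition 4.3, there are an integer $m$ prime to $p$ and even functions $\phi_D$ of period $m$ such that
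$$f=\sum_D\ \sum_{x\in m^{-1}\mathbb Z}\phi_D(x)q^{Dx^2}.$$
Here $D$ runs over finitely many squarefree integers prime to $p$. Distinct $D$ contribute distinct positive exponents. Since $f$ has integral exponents, each $\phi_D$ is supported on $\mathbb Z$.

The exponents of $f|S$ lie in $\frac1{4N}\mathbb Z$. Suppose $\hat\phi_D(s/t)\ne0$, with $s/t$ in lowest terms. As $\hat\phi_D$ is even and has period $1$, formula (2.2) gives
$$Dt^2\mid N(s+jt)^2\qquad\text{for all }j\in\mathbb Z.$$
The integers $(s+jt)^2$ have greatest common divisor $1$, so $Dt^2\mid N$. Thus every nonzero $\phi_D$ has $D\mid N$ and period $m_D$. Hence the $\theta_{D,a}$ span $V$.

Conversely, the $\theta_{D,a}$ lie in $M_{1/2}(4N,\mathbb C)$ [Sh, §2]. For $0\le a\le m_D/2$, each has a coefficient $1$ or $2$ at an exponent where the others vanish. Therefore
$$\dim M_{1/2}(4N,\mathbb F)=\#\{\theta_{D,a}\}\le\dim M_{1/2}(4N,\mathbb C).\tag{5.1}$$

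### 5.2. Cusp forms

Suppose $\gamma\in\mathrm{Mp}_2(\mathbb Z)$ has first column $(a,c)^t$ with $c>0$. Letting $\tau$ tend vertically to $a/c$ shows that the constant term of $\theta[D,\phi]|\gamma$ is
$$\xi_\gamma\sqrt{c/2D}\cdot\operatorname{Avg}_{n}\ \phi(n)e(aDn^2/c).\tag{5.2}$$
Here $\xi_\gamma$ is an eighth root of unity depending only on $\gamma$, and the average is over a period.

For each prime $\lambda\mid2N$, let $\iota_\lambda$ be the automorphism of $\widehat{\mathbb Z}$ that changes the sign of the $\lambda$-component. These automorphisms generate a $2$-group. Over $\mathbb Z[1/2]$, the even functions on $\mathbb Z/m_D$ therefore decompose as $\mathcal E_D^+\oplus \mathcal E_D^0$. Here $\mathcal E_D^+$ consists of the invariants, and $\mathcal E_D^0$ is spanned by the differences $\phi-\phi\circ\iota_\lambda$.

Since $\iota_\lambda$ preserves $n^2$, formula (5.2) shows that $\mathcal E_D^0$ gives cusp forms in characteristic zero, and hence also modulo $p$.

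Now suppose that $\sum_{D}\theta[D,\phi_D]$ is cuspidal over $\mathbb F$, with all $\phi_D\in \mathcal E_D^+\otimes\mathbb F$. We show that every $\phi_D$ vanishes. Let $c=(2N)^j$. Apply (5.2) at all cusps $a/c$, reducing fractions where necessary, and use Fourier inversion in $a$. For every $t$ this gives
$$\sum_DD^{-1/2}\sum_{n\bmod c,\ Dn^2\equiv t\ (c)}\phi_D(n)=0.$$

Take $t=D_0n_0^2$, with $D_0\mid N$ squarefree and $n_0\ge1$, and let $j$ be large. Comparing valuations at the primes dividing $2N$ shows that only $D=D_0$ contributes. If $\lambda^\nu\,\|\,c$, the solutions modulo $\lambda^\nu$ are
$$n\equiv\pm n_0\pmod{\lambda^{\nu-\operatorname{ord}_\lambda(2D_0n_0)}}.$$
So the number of solutions modulo $c$ is prime to $p$, and $\phi_{D_0}$ takes the value $\phi_{D_0}(n_0)$ on each. Hence $\phi_{D_0}(n_0)=0$, as required. We conclude that
$$\dim S_{1/2}(4N,\mathbb F)=\sum_D\operatorname{rank}\mathcal E_D^0\le\dim S_{1/2}(4N,\mathbb C).\tag{5.3}$$

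### 5.3. Base change

For a line bundle $\mathcal L$ on $X$ there is an exact sequence
$$0\to H^0(X,\mathcal L)\otimes R\to H^0(X_R,\mathcal L)\to\operatorname{Tor}_1(H^1(X,\mathcal L),R)\to0.$$
If $h^0(\mathcal L)$ is the same on all fibres, then $H^1(X,\mathcal L)$ is torsion-free, so base change holds for every $R$.

Put $\mathcal L_k=\mathcal O(\lfloor k\Sigma\rfloor)$ and $\mathcal S_k=\mathcal O(\lceil k\Sigma\rceil-C)$. For $k=1$, both have constant $h^0$, by (5.1), (5.3) and semicontinuity. For $k<0$, both have negative degree, so $h^0=0$.

The differential $\theta^4\,dq/q$ has divisor $4\Sigma-C$. Therefore
$$\Omega^1\otimes\mathcal L_k^{-1}\cong\mathcal S_{4-k}.$$
Serre duality and Riemann–Roch now give constancy of $h^0$ for $\mathcal L_k$ and $\mathcal S_k$ for all odd $k\ge3$. This proves part 1.

Equality holds in (5.1), so the $\theta_{D,a}$ form a basis over $\mathbb C$. By the $q$-expansion principle and the coefficient property noted before (5.1), they form a basis over $\mathbb Z[1/2N,\zeta_{4N}]$. Part 2 follows by base change. ∎

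*Proof of the Corollary.* The powers of $\ell$ in Shimura's formula are $\ell^{(k-3)/2}$ and $\ell^{k-2}$. By the $q$-expansion principle, $T_{\ell^2}$ for $k\ge3$, and $\ell T_{\ell^2}$ for $k=1$, preserve $M_{k/2}(4N,\mathbb Z[1/2N])$. Now tensor with $R$. ∎

## 6. Proof of Theorem B

Write $r=p^{-v}$ with $0\le v\le\frac12$, and normalise $\operatorname{val}p=1$. Let $X(v)$ be the region $\operatorname{val}E_{p-1}\le v$, with norm $\|\cdot\|_v$. We may work over $\mathbb C_p$, because the lower bounds will be attained by $\theta^k$, which is defined over $\mathbb Q_p$.

### 6.1. The operator

We use the following standard facts [K1, Ch. 3; Bu, §3].

* Division by the canonical subgroup of order $p^2$ gives a finite flat map $\varphi:X(w/p^2)\to X(w)$ for $w<p/(p+1)$. It is defined over $\mathbb Q_p$ and multiplies $\operatorname{val}E_{p-1}$ by $p^2$.
* If $\operatorname{val}E_{p-1}=t<p/(p+1)$, the canonical $p$-isogeny acts on integral invariant differentials by a scalar of valuation $1-t$.

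Normalise $\varphi$ by a diamond operator so that it is $q\mapsto q^{p^2}$ at $\infty$. Let $\Theta=\theta(q)/\theta(q^{p^2})$, a constant multiple of the inverse of Ramsey's modular unit. His operator [R1, §8] is
$$UF=U_{p^2}F=p^{-2}\operatorname{Tr}_\varphi(F\Theta^k).$$
This maps sections on $X(v/p^2)$ continuously to sections on $X(v)$. Precomposing with restriction gives an endomorphism, which is completely continuous if $v>0$.

The norm $\|F\|_0$ is the supremum of the absolute values of the $q$-expansion coefficients of $F\theta^k$. Hence $\|UF\|_0\le\|F\|_0$. The form $\theta^k$ has norm $1$ and $U\theta^k$ has constant term $1$, so $\|U\|\ge1$. This settles $v=0$, and we now assume $v>0$.

The function $x=E_{p-1}/\theta^{2(p-1)}$ is a parameter on each supersingular residue disc $s$, since the Hasse invariant has simple zeros. Each such disc is defined over $W(\overline{\mathbb F}_p)$. On its annulus $0<\operatorname{val}x\le v$, write $F=\sum_n\alpha_{s,n}x^n$. Then
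$$|\alpha_{s,n}|\le\|F\|_0,\qquad\|F\|_v=\max\Big(\|F\|_0,\ \sup_{s,\,j\ge1}|\alpha_{s,-j}|p^{jv}\Big).\tag{6.1}$$
If $\|F\|_0\le1$, these series reduce, modulo any nonzero $\varpi$ in the maximal ideal, to the Laurent expansions of the reduction of $F$. This assertion and the inequality in (6.1) are clear for algebraic sections with poles only along $x=0$, and follow in general by density. The equality in (6.1) then follows from the formula for the supremum norm on an annulus.

### 6.2. The matrix on the supersingular annuli

Consider a point with $0<t=\operatorname{val}x<1/p(p+1)$. Let $\pi$ be its canonical $p^2$-isogeny, and put $\eta=\theta^4\,dq/q$. On the Tate curve, and hence everywhere by connectedness,
$$\pi^*\varphi^*(\theta^4)=p^4\Theta^{-4}\theta^4,\qquad\varphi^*\eta=p^2\Theta^{-4}\eta.$$
On supersingular discs, $\theta^4$ and $\eta$ are integral generators of $\omega^2$ and $\Omega^1$. The map $\pi^*$ on $\omega$ has valuation $(1-t)+(1-pt)$. The two identities therefore give
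$$\operatorname{val}\Theta=\tfrac12(p+1)t,\qquad\operatorname{val}(\varphi^*dx/dx)=2-2(p+1)t.\tag{6.2}$$

The map $\varphi$ induces a bijection on the supersingular annuli. Fix a source annulus and drop $s$ from the notation. For $i\ge1$, write
$$p^{-2}\Theta^k\varphi^*(x^{i-1}dx)=\Big(\sum_{n\in\mathbb Z}c_{i,n}x^{-n}\Big)\frac{dx}x,\qquad c_{i,n}\in W(\overline{\mathbb F}_p)[1/p].$$
Trace preserves residues. So the coefficient of $x^{-i}$ in $UF$ on the target annulus is
$$\beta_i=\sum_nc_{i,n}\alpha_n.$$
By (6.2) and Cauchy's inequality, for all rational $t$ with $0<t<1/p(p+1)$,
$$\operatorname{val}c_{i,n}\ge t\Big[(i-1)p^2+n+1+\tfrac12(k-4)(p+1)\Big].\tag{6.3}$$
We deduce two bounds.

**(a)** *For all $k\ge1$, with $j=\max(1,-n)$, we have $\operatorname{val}c_{i,n}\ge\max(0,(i-j)/2)$.*

Letting $t\to0$ gives $\operatorname{val}c_{i,n}\ge0$. If $i>j$, the bracket in (6.3) is at least
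$$(i-j)p^2-\tfrac32(p+1)\ge\tfrac12(i-j)p(p+1),$$
because $p^2-4p-3\ge0$ for $p\ge5$. Now let $t\to1/p(p+1)$.

**(b)** *For $k\ge5$ and $n\ge0$, we have $\operatorname{val}c_{i,n}\ge i/2$.*

Here (6.3) gives $\operatorname{val}c_{i,n}>(i-1)p/(p+1)\ge(i-1)/2$, and this valuation is an integer or $\infty$.

Since $v\le\frac12$, bound (a) gives
$$|c_{i,n}\alpha_n|\,p^{iv}\le\begin{cases}\|F\|_v,&n<0,\\ p^v\|F\|_0,&n\ge0.\end{cases}$$
By (6.1), for every odd $k\ge1$,
$$\|UF\|_v\le\max\big(\|F\|_v,\ p^v\|F\|_0\big).\tag{6.4}$$

### 6.3. The three cases

**The case $k\ge5$.** Bound (b) removes the factor $p^v$ in (6.4). So $\|U\|=1$.

**The case $k=1$.** Let $\|F\|_v\le1$, and choose $\varpi$ of valuation $v$. By (6.1), every $\alpha_{s,n}$ with $n<0$ is divisible by $\varpi$. So the reduction of $F$ on the ordinary locus extends to an element of $M_{1/2}(4N,\mathcal O_{\mathbb C_p}/\varpi)$. By Theorem A, this element lifts to an $\mathcal O_{\mathbb C_p}$-linear combination $F_0$ of the $\theta_{D,a}$.

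We have $U\theta_{D,a}=\theta_{D,a'}$, where $pa'\equiv a\pmod{m_D}$. Hence $\|UF_0\|_v\le1$. Moreover $\|F-F_0\|_v\le1$ and $\|F-F_0\|_0\le p^{-v}$, so (6.4) gives $\|U(F-F_0)\|_v\le1$. Thus $\|U\|=1$.

**The case $k=3$.** By (6.4), $\|U\|\le p^v$. It remains to show that $\|U\theta^3\|_v\ge p^v$. Pullback from level $4$ is an isometry commuting with $U$, so we may take $N=1$.

The Laurent coefficients of $U\theta^3$ lie in $W(\overline{\mathbb F}_p)$. Suppose that all those of negative index are divisible by $p$. Then $U\theta^3$ reduces to an element of $M_{3/2}(4,\overline{\mathbb F}_p)$. This space is spanned by $\theta^3$, because $\lfloor3\Sigma\rfloor=0$ at level $4$. Comparing constant terms gives $U\theta^3\equiv\theta^3\pmod p$.

The coefficient of $q$ in $\theta^3$ is $6$. In $U\theta^3$ it is the number of representations of $p^2$ as a sum of three squares, which is classically
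$$6\Big(p+1-\Big(\frac{-1}p\Big)\Big)\not\equiv6\pmod p.$$
This is a contradiction. So some coefficient of negative index is a unit, and (6.1) gives $\|U\theta^3\|_v\ge p^v=1/r$. ∎

## References

* [ACR] S. Ahlgren, D. Choi, J. Rouse, *Congruences for level four cusp forms*, Math. Res. Lett. 16 (2009).
* [B1] R. Borcherds, *Automorphic forms with singularities on Grassmannians*, Invent. Math. 132 (1998).
* [B2] R. Borcherds, *Correction to "The Gross–Kohnen–Zagier theorem in higher dimensions"*, Duke Math. J. 105 (2000).
* [BO] J. Bruinier, K. Ono, *Heegner divisors, L-functions and harmonic weak Maass forms*, Ann. of Math. 172 (2010).
* [Bu] K. Buzzard, *Analytic continuation of overconvergent eigenforms*, J. Amer. Math. Soc. 16 (2003).
* [Di] R. Dicks, *Congruences for level 1 cusp forms of half-integral weight*, arXiv:2012.10587.
* [Gu] P. Guerzhoy, *On the Hecke equivariance of the Borcherds isomorphism*, Bull. London Math. Soc. 38 (2006).
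* [HM] B. Howard, K. Madapusi Pera, *Arithmetic of Borcherds products*, arXiv:1710.00347.
* [K1] N. Katz, *p-adic properties of modular schemes and modular forms*, Lecture Notes in Math. 350 (1973).
* [K2] N. Katz, *A result on modular forms in characteristic p*, Lecture Notes in Math. 601 (1977).
* [LZ] Y. Li, S. Zemel, *Shimura lifts of weakly holomorphic modular forms*, Math. Z. 290 (2018).
* [Mc] W. McGraw, *The rationality of vector valued modular forms associated with the Weil representation*, Math. Ann. 326 (2003).
* [R1] N. Ramsey, *Geometric and p-adic modular forms of half-integral weight*, arXiv:0906.3238.
* [R2] N. Ramsey, *The half-integral weight eigencurve*, arXiv:0906.3249.
* [Sh] G. Shimura, *On modular forms of half integral weight*, Ann. of Math. 97 (1973).
* [SS] J.-P. Serre, H. Stark, *Modular forms of weight 1/2*, Lecture Notes in Math. 627 (1977).
* [W] W. Wang, *A classification of simple congruences for modular and mock modular forms of weights 1/2 and 3/2*, arXiv:2612.08983.
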